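\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{remark*}{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Es}{\mathfrak S}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\oh}{\mathcal O}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fd}{\mathfrak d}
\newcommand{\cX}{\mathcal X}
\newcommand{\ainf}{A_{\mathrm{inf}}}
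\newcommand{\syn}{\mathrm{syn}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\ord}{ord}

\title[The exactness defect of Breuil--Kisin functors]{The exactness defect of Breuil--Kisin functors and Bloch--Kato Selmer groups in all weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $K$ be a $p$-adic field with ramification index $e$, and let $h\geq0$. We construct an ideal $\fa_h$ of the prismatic structure sheaf such that $H^1_f(K,T)\simeq\Ext^1(\fa_h,D(T))$ for every crystalline lattice $T$ with Hodge--Tate weights $\geq-h$, where $D(T)$ is the $F$-crystal of $T$. The case $h=0$ is a theorem of \v{C}oupek, Gazaki and Marmora. We prove that $\fa_h$ is optimal by classifying the cokernels that appear when $D$ is applied to an extension of $\ZZ_p$. This determines the least power of $p$ that kills $H^1_f(K,T)/\Ext^1(\oh,D(T))$ for all such $T$. It is $1$ exactly when $eh<p-1$, and we give it in closed form for unramified and cyclotomic fields. In the appendix we determine the optimal exponent for the syntomic cohomology of $F$-gauges.
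\end{abstract}

\maketitle

\section{Introduction}

The conjectures of Bloch and Kato \cite{BK} on special values of $L$-functions involve integral local conditions at $p$. Let $k$ be a perfect field of characteristic $p$, let $W=W(k)$, and let $K$ be a totally ramified extension of $K_0=W[1/p]$ of degree $e$. For a lattice $T$ in a crystalline representation of $G_K$, the local condition is the group $H^1_f(K,T)$ of classes of crystalline extensions
\begin{equation}\label{eq:tau}
0\longrightarrow T\longrightarrow L\longrightarrow\ZZ_p\longrightarrow0.
\end{equation}
Bhatt and Scholze \cite{BS2} constructed an equivalence $D$ from crystalline lattices to prismatic $F$-crystals. It is not exact, so it provides only an injection
\begin{equation}\label{eq:comp}
\Ext^1(\oh,D(T))\hookrightarrow H^1_f(K,T).
\end{equation}

\v{C}oupek, Gazaki and Marmora \cite[Theorem A]{CGM} proved that \eqref{eq:comp} is bijective when the Hodge--Tate weights of $T$ are non-negative, and showed that this can fail for $\ZZ_p(-1)$. (As in their paper, the cyclotomic character $\chi$ has weight $1$.) Min \cite[Theorem A]{Min} then bounded the exponent of the cokernel in terms of $e$ and of the smallest and largest weights of $T$. We describe $H^1_f(K,T)$ as an $\Ext$ group in all weights, and we find the optimal bound for the cokernel in terms of the smallest weight alone.

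We evaluate crystals on the Breuil--Kisin prism $(\Es,(E))$, where $\Es=W[[u]]$. If $c$ is the class of \eqref{eq:tau}, the failure of exactness is measured by the ideal
\[I(c)=\operatorname{im}\bigl(D(L)\to\Es\bigr).\]
Fix an integer $h\geq0$. Call an ideal $I\subseteq\Es$ \emph{$h$-admissible} if it has finite colength, is a subcrystal of $\Es$, and satisfies $E^hI\subseteq\varphi(I)$. Here $\varphi(I)$ is the ideal generated by the Frobenius image of $I$.

\begin{introtheorem}[Theorems~\ref{thm:ext} and \ref{thm:realize}]\label{A}
There is a smallest $h$-admissible ideal $\fa_h$, and the following hold.
\begin{enumerate}
\item For every crystalline lattice $T$ with weights $\geq-h$, there is a natural isomorphism
\[H^1_f(K,T)\simeq\Ext^1(\fa_h,D(T)),\]
where $\Ext^1$ is taken in the category of coherent $F$-crystals.
\item As $T$ ranges over these lattices and $c$ over $H^1_f(K,T)$, the ideals $I(c)$ are exactly the $h$-admissible ideals. In particular, \'etale realization does not give such an isomorphism for any subcrystal of $\Es$ strictly containing $\fa_h$.
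\end{enumerate}
\end{introtheorem}

The ideal $\fa_h$ is explicit, and it can be computed from $E$ in finitely many steps (Definition~\ref{def:a}, Remark~\ref{rem:algorithm}). Put
\[\kappa(K,h)=\min\{n\geq0: p^n\in\fa_h\},\qquad \omega=\min_{i\in\ZZ_{\geq0}}\Bigl(i+\frac{e}{p^i(p-1)}\Bigr).\]
Thus $\omega=e/(p-1)$ for $e\leq p$, and $\omega=\log_pe+O(1)$ in general.

\begin{introtheorem}[Corollary~\ref{cor:exponent}, Theorem~\ref{thm:closed}]\label{B}
The integer $\kappa(K,h)$ is the least $n$ such that $p^n$ kills the cokernel of \eqref{eq:comp} for all $T$ with weights $\geq-h$. Moreover:
\begin{enumerate}
\item $\kappa(K,h)=0$ if and only if $eh<p-1$.
\item For every $K$, we have $\lfloor h\omega\rfloor\leq\kappa(K,h)\leq\lceil4h\omega\rceil$.
\item If $e$ divides $p-1$ (for instance, if $K=K_0$), or if $K=K_0(\zeta_{p^n})$, then
\[\kappa(K,h)=\sum_{i\geq0}\min\Bigl(h,\Bigl\lfloor\frac{eh}{p^i(p-1)}\Bigr\rfloor\Bigr).\]
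\end{enumerate}
\end{introtheorem}

One might hope that (3) holds for all $K$. It does not: $\kappa(K,h)$ is not even a function of $p$, $e$ and $h$ (Example~\ref{ex:wild}).

The same method applies to the reflexive $F$-gauge $D_\syn(T)$ of \cite{Bh}. For finite $k$, there is an injection
\begin{equation}\label{eq:syn}
H^1(\oh_K^\syn,D_\syn(T))\hookrightarrow H^1_f(K,T).
\end{equation}
It is bijective in non-negative weights \cite[Corollary A.9]{CGM}, and \cite[Theorem A]{Min} bounds the exponent of its cokernel in terms of $e$ and all the weights. Let $\fd$ be the valuation of the different of $K/K_0$, normalized by $v_p(p)=1$.

\begin{introtheorem}[Theorem~\ref{thm:gauge}]\label{C}
Assume that $k$ is finite. The least $n$ such that $p^n$ kills the cokernel of \eqref{eq:syn} for all $T$ with weights $\geq-h$ is $\kappa^\syn(K,h)=\min\{n:p^n\in\fa_h^\sharp\}$, where $\fa_h^\sharp$ is the ideal defined in \eqref{eq:sharp}. We have
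\[v_p(h!)+h\fd+\frac1e\Bigl\lfloor\frac{eh}{p-1}\Bigr\rfloor\leq\kappa^\syn(K,h)\leq\kappa(K,h)+v_p(h!)+h\lceil\fd\rceil.\]
In particular, \eqref{eq:syn} is bijective for all these $T$ if and only if $h=0$, or $e=1$ and $h\leq p-2$. For $K=K_0(\zeta_{p^n})$ with $n\geq1$, we have $\kappa^\syn(K,h)=nh+v_p(h!)$.
\end{introtheorem}

\begin{remark*}
We indicate the relation to other work.
\begin{enumerate}
\item Ideals with $E^hI\subseteq\varphi(I)$ were studied by Li--Liu \cite{LL} and Gabber--Li \cite{GL}, and the ``if'' direction of Theorem~\ref{B}(1) already follows from their estimate modulo $p$. The bound on the exponent of $\Es/I$ in \cite[\S2]{GL} needs a second inclusion $E^\ell\varphi(I)\subseteq I$, which corresponds to an upper bound on the weights. We use the crystal structure instead. Some such input is necessary: if $E=\varphi(f)$, then every ideal $I=(f,u^n)$ with $n\gg0$ satisfies $EI\subseteq\varphi(I)$.
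\item For $e=1$ and odd $p$, the sum in Theorem~\ref{B}(3) is the constant in Berger's congruences of Wach modules \cite{Be}, and our upper bound in that case adapts his method. For $h=1$, it is Bondarko's constant for extending morphisms of finite flat group schemes \cite{Bo}.
\item Du and Zhao \cite{DZ} construct explicit complexes whose $H^1$ injects into $H^1_f(K,T)$ in all weights. Their integral isomorphism is for the weights treated in \cite{CGM}.
\item We have no closed formula for $\kappa$ or $\kappa^\syn$ over a general field. Our optimality statements allow the positive weights of $T$ to be arbitrarily large, and we do not determine the optimal bounds for a fixed interval of weights.
\end{enumerate}
\end{remark*}

The main work is the construction of extensions in Theorem~\ref{A}(2). Starting from a trivial crystal, we alternate Frobenius pullbacks with modifications along $E=0$ until we reach a free crystal surjecting onto the given ideal. A fixed point argument closes such a chain into a cycle, and a cycle defines an $F$-crystal.

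\subsection*{Outline}
Section~\ref{sec:background} recalls crystals and describes the self-product of the Breuil--Kisin prism. Section~\ref{sec:exactness} constructs $\fa_h$ and proves Theorem~\ref{A}. Section~\ref{sec:applications} proves Theorem~\ref{B} and treats arbitrary short exact sequences. Appendix~\ref{appendix} proves Theorem~\ref{C}. All primes $p$ are allowed.

\section{Background and preliminaries}\label{sec:background}

\subsection{Crystals and lattices}

Let $E\in W[u]$ be the minimal polynomial of a uniformizer $\pi$ of $K$, and let $\varphi(u)=u^p$. Put $\fm=(p,u)$, $\fn=(p,E)$ and $E_i=\varphi^i(E)$. The $E_i$ generate distinct primes of $\Es$. Since $\Es$ is regular local of dimension two, the kernel of a map from a finite free module to a module without $\fm$-torsion is free. We fix the faithfully flat map $\Es\to\ainf$ sending $u$ to $[\underline\pi]$.

An $\fm$-adically complete flat $\Es$-module $P$ is the completion of a free module. An element lies in $IP$ if and only if its coordinates in a topological basis lie in $I$.

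We use the following facts from \cite[Proposition 3.13]{BS1} and \cite[\S2]{BS2}. The prism $(\Es,(E))$ covers the final object of the absolute prismatic topos of $\oh_K$. Its self-product $R$ is the $\fn$-adic completion of the $\delta$-ring $\Es[v]\{z\}$ obtained by freely adjoining
\[z=(v-u)/E\]
to $\Es[v]$, where $\varphi(v)=v^p$. The maps $p_1,p_2:\Es\to R$, sending $u$ to $u$ and to $v$, are faithfully flat, and $p_2(E)R=p_1(E)R$. We regard $R$ as an $\Es$-algebra through $p_1$. We write $R^+$ for the kernel of the diagonal $R\to\Es$, so that $R=\Es\oplus R^+$.

A \emph{crystal} is a finitely generated $\Es$-module $M$ with an isomorphism $\eps:p_2^*M\to p_1^*M$ satisfying $p_{12}(\eps)p_{23}(\eps)=p_{13}(\eps)$ over $R\,\widehat\otimes_{p_2,\Es,p_1}R$. Maps compatible with $\eps$ are called \emph{horizontal}. By flatness, crystals form an abelian category. A submodule $M'$ is a subcrystal as soon as $\eps(p_2^*M')\subseteq p_1^*M'$; the reverse inclusion follows by exchanging $u$ and $v$. Subcrystals of $\Es$ are called \emph{crystal ideals}. They are stable under products, colon ideals and $I\mapsto\varphi(I)$. Every ideal containing $E$ is a crystal ideal, because $p_1\equiv p_2\pmod E$.

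A \emph{(coherent) $F$-crystal} is a crystal $M$ with a horizontal isomorphism $\varphi^*M[1/E]\simeq M[1/E]$. For free $M$, we use it to view $\varphi^*M$ inside $M[1/E]$. The \'etale realization $M\mapsto(M\otimes_\Es W(\mathbb C_K^\flat))^{\varphi=1}$ is exact and kills modules of finite length. By \cite[Theorem 1.2]{BS2}, it is a tensor equivalence from free $F$-crystals to crystalline lattices; $D$ is its quasi-inverse. The module $M=D(L)$ is the Breuil--Kisin module of $L$ \cite[\S7]{BS2}. By \cite{Ki}, the weights of $L$ lie in $[-b,-a]$ if and only if $E^bM\subseteq\varphi^*M\subseteq E^aM$.

\subsection{The ideals of an extension}

Let $c$ be the class of \eqref{eq:tau}, let $M=D(L)$, and let $\beta:M\to\Es$ be the induced map. By \cite[Proposition 3.4]{CGM}, its kernel is $D(T)$ and its cokernel has finite length. Put
\[I(c)=\beta(M),\qquad J(c)=\beta(M\cap\varphi^*M).\]
The second ideal governs the $F$-gauge, and we keep track of it for the appendix.

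\begin{lemma}\label{lem:ideals}
\begin{enumerate}
\item If $T$ has weights $\geq-h$, then $I(c)$ is $h$-admissible.
\item We have $I(p^nc)=(I(c):p^n)$ and $J(p^nc)=(J(c):p^n)$.
\item A crystal ideal $\fa$ of finite colength is a sub-$F$-crystal of $\Es$, and \'etale realization identifies $\Ext^1(\fa,D(T))$ with $\{c\in H^1_f(K,T):\fa\subseteq I(c)\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), apply $\beta$ to $E^hM\subseteq\varphi^*M$. For (2), note that the free $F$-crystal $\{(y,a)\in M\oplus\Es:\beta(y)=p^na\}$, with its second projection, realizes $p^nc$.

The first claim in (3) holds because $\fa[1/E]=\Es[1/E]=\varphi(\fa)[1/E]$. Let $Y$ be an extension of $\fa$ by $D(T)$. It is torsion-free, so it has finite colength in the free $F$-crystal $M=Y^{\vee\vee}$. Its realization is therefore a class $c\in H^1_f(K,T)$, and $\beta:M\to\Es$ extends $Y\to\fa$. As $\ker\beta=D(T)$, we get $\fa\subseteq I(c)$ and $Y=\beta^{-1}(\fa)$. Conversely, if $\fa\subseteq I(c)$, then $\beta^{-1}(\fa)$ is an extension of $\fa$ by $D(T)$ realizing $c$.
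\end{proof}

\subsection{A polynomial basis of $R$}

Let $\Es'=\Es[1/E_i:i\geq0]$, and let $B\subseteq\Es'[v]$ be the $\Es$-algebra generated by the elements $z_i=\delta^i(z)$. It is a $\delta$-ring containing $v$. For $j=\sum j_ip^i$ with $0\leq j_i<p$, put
\[b_j=\prod_iz_i^{j_i},\qquad\Pi_j=\prod_{i\geq0}E_i^{\lfloor j/p^i\rfloor}.\]
Such monomial bases of prismatic envelopes are known; see \cite[\S3]{AKN}. We include a proof because we need their denominators.

\begin{proposition}\label{prop:basis}
\begin{enumerate}
\item The polynomial $b_j$ has degree $j$ in $v$ and leading coefficient in $\Pi_j^{-1}\Es^\times$. We have $B=\bigoplus_j\Es b_j$, and $R$ is the $\fn$-adic completion of $B$.
\item The ring $B'=B\cap\Es_{(E)}[v]$ has the two $\Es$-bases $\{E^jb_j\}_{j\geq0}$ and $\{v^a\varphi(b_j)\}_{0\leq a<p,\,j\geq0}$.
\item We have $\varphi(R^+)\subseteq ER^+$. Modulo $E$, the element $z^j$ is a unit of $\ZZ_p$ times $j!\,b_j$.
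\end{enumerate}
\end{proposition}

\begin{proof}
(1) Suppose that $z_i$ has degree $p^i$ and leading coefficient $a/\Pi_{p^i}$ with $a\in\Es^\times$. The coefficient of $v^{p^{i+1}}$ in $z_{i+1}$ is
\[\delta(a/\Pi_{p^i})=\frac{\varphi(a)E^{p^{i+1}}-a^pE_{i+1}}{p\,\Pi_{p^{i+1}}}.\]
The numerator is divisible by $p$, and its constant term has valuation exactly $1$. This proves the first claim by induction.

Each $z_i$ lies in $\ZZ[1/p][z,\varphi(z),\dots,\varphi^i(z)]$, and $\varphi^l(z)=(v^{p^l}-u^{p^l})/E_l$. Hence $B\subseteq\Es_{(E_l)}[v,\varphi^l(z)]$ for every $l$. This ring has the $\Es_{(E_l)}$-basis $v^a\varphi^l(z)^b$ with $a<p^l$. So the leading coefficient of an element of $B$ of degree $j$ has a pole of order at most $\lfloor j/p^l\rfloor$ along $E_l$, and thus lies in $\Pi_j^{-1}\Es$. Induction on the degree gives $B=\bigoplus\Es b_j$.

The surjection $\Es[v]\{z\}\to B$ becomes an isomorphism after inverting all $E_i$. Its kernel therefore dies in the flat $\Es$-algebra $R$, so $R$ is also the completion of $B$.

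(2) Since $b_j\in\Es_{(E)}[z]$ has degree $j$, we have
\begin{equation}\label{eq:vanish}
E^jb_j\in(E,v-u)^j\,\Es_{(E)}[v].
\end{equation}
The leading coefficient of $E^jb_j$ is a unit of $\Es_{(E)}$, so these elements form a basis of $\Es_{(E)}[v]$. This gives the first basis of $B'$. The element $v^a\varphi(b_j)$ lies in $B'$. Since $\Pi_{a+pj}=E^{a+pj}\varphi(\Pi_j)$, it has the same leading term as $E^{a+pj}b_{a+pj}$ up to a unit. This gives the second basis.

(3) The $b_j$ with $j\geq1$ form a topological basis of $R^+$. For these $j$, we have $\varphi(b_j)\in B'\cap R^+\subseteq ER^+$. In particular $z_i^p\equiv-pz_{i+1}\pmod E$, which gives the last claim.
\end{proof}

For a crystal $M$, define $W$-linear operators $\nabla_j$ on $M$ by $\eps(p_2^*y)=\sum_j\nabla_j(y)b_j$. On $\Es$ this reads $f(v)=\sum_j\nabla_j(f)b_j$. We have $\nabla_0=\mathrm{id}$, and the crystal ideals are the ideals stable under all $\nabla_j$. For a crystal ideal $I$, put
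\begin{equation}\label{eq:sharp}
I^\sharp=\sum_{j\geq0}\Es\cdot E^{-\min(j,h)}\nabla_j(E^hI)\subseteq I.
\end{equation}

\section{Exactness results in all weights}\label{sec:exactness}

\subsection{The smallest admissible ideal}

Let $\underline\zeta=(1,\zeta_p,\zeta_{p^2},\dots)\in\oh_{\mathbb C_K}^\flat$ and $\ft=[\underline\zeta^{1/p}]-1$. Then $\varphi(\ft)\ainf=E\ft\ainf$, and the image of $\ft$ in $\ainf/E=\oh_{\mathbb C_K}$ is $\zeta_p-1$.

\begin{definition}\label{def:a}
Let $\fa_h$ be the smallest crystal ideal such that $\ft^h\in\fa_h\ainf$. It exists: it is the smallest ideal that is stable under the $\nabla_j$ and contains the coordinates of $\ft^h$ in a topological $\Es$-basis of $\ainf$.
\end{definition}

\begin{proposition}\label{prop:a}
\begin{enumerate}
\item We have $E^h\fa_h\subseteq\varphi(\fa_h)$ and $\fa_h\not\subseteq(p)$.
\item Every $h$-admissible ideal contains $\fa_h$.
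\item The image of $\fa_h$ in $\oh_K=\Es/E$ is $(\pi^m)$, where $m=\lfloor eh/(p-1)\rfloor$.
\item We have $\fa_h\subseteq\fm^{\lfloor h\omega\rfloor}$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Since $\varphi(\ft)^h\in\varphi(\fa_h)\ainf$, the extension of the crystal ideal $(\varphi(\fa_h):E^h)$ to $\ainf$ contains $\ft^h$. So this ideal contains $\fa_h$. The second claim holds because $\ft^h\notin p\ainf$.

(2) Let $I$ be $h$-admissible. If $a\ft^h\in I\ainf$, then $a\varphi(\ft)^h\in\varphi(I)\ainf$, so $\varphi^{-1}(a)\ft^h\in I\ainf$. Starting with a power of $u$ lying in $I$, we find that the class of $\ft^h$ in $\ainf/I\ainf$ is killed by $[\underline\pi^{1/p^n}]$ for all $n$. By flatness, this quotient is a successive extension of copies of $\oh_{\mathbb C_K}^\flat/\underline\pi$, in which only $0$ is killed by all these elements. Hence $\ft^h\in I\ainf$.

(3) The crystal ideal $(E,u^j)$ contains $\fa_h$ if and only if $\pi^j$ divides $(\zeta_p-1)^h$, that is, if and only if $j\leq m$.

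(4) The Witt coordinates of $\ft$ are divisible by $\underline\zeta^{1/p}-1$. So $\ft=\sum p^i[t_i]$ with $\val(t_i)\geq1/(p^i(p-1))$, where $\val(\underline\pi)=1/e$. Thus $\ft^h$ is a $p$-adically convergent sum of terms $p^i[x]$ with $i+e\val(x)\geq h\omega$. It therefore lies in the extension of the crystal ideal $\fm^{\lfloor h\omega\rfloor}$.
\end{proof}

Next we show that $\fa_h$ has finite colength. Inequality \eqref{eq:roots} below is a pointwise form of the Gauss norm estimate of Gabber and Li \cite[\S2.2]{GL}. The crystal structure lets us move away from the points where it gives no information.

\begin{proposition}\label{prop:bound}
We have $p^{\lceil4h\omega\rceil}\in\fa_h$.
\end{proposition}

\begin{proof}
In a two-dimensional regular local ring, every ideal contains the integral closure of its square (the Brian\c{c}on--Skoda theorem of Lipman and Sathaye, \cite[\S13.3]{HS}). Integral closure is detected by the discrete valuations centered at $\fm$ \cite[\S6.8]{HS}. So let $F$ be a complete algebraically closed valued extension of $K_0$, with $\val(p)=1$. For $x$ in its maximal ideal, put $\mu(x)=\min\{\val f(x):f\in\fa_h\}$. It suffices to prove $\mu(x)\leq2h\omega$.

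\emph{Step 1.} Let $(x_i)$ be compatible $p^i$-th roots of $x$, and let $E^{(i)}$ be obtained by applying $\varphi^{-i}$ to the coefficients of $E$. Let $\mu_i$ be the valuation of $\fa_h$ under the map $\Es\to F$ given by $\varphi^{-i}$ on $W$ and by $u\mapsto x_i$. Proposition~\ref{prop:a}(1) gives $\mu_{i-1}\leq h\val E^{(i)}(x_i)+\mu_i$ and $\mu_i\to0$. Hence
\begin{equation}\label{eq:roots}
\mu(x)\leq h\sum_{i\geq1}\val E^{(i)}(x_i).
\end{equation}
The $i$-th term of the sum is $\min(1,e\val(x)/p^i)$ unless $\val(x)=p^i/e$.

\emph{Step 2.} Put $\rho=p/(p-1)$. We claim that $\mu(x)=\mu(y)$ whenever $\val(x)>1/e$ and $\val(y-x)\geq\rho$. Each $E_i(x)$ has valuation $1$, so $(u,v)\mapsto(x,y)$ defines a map $B\to F$. It lifts to a $\delta$-map $B\to W(F)$. The $i$-th ghost component of the image of $z$ is $(y^{p^i}-x^{p^i})/E_i(x)$, which has valuation at least $i+1/(p-1)$. Since $i+p^{n-i}/(p-1)\geq n+1/(p-1)$ for $i\leq n$, induction shows that all its Witt coordinates have valuation at least $1/(p-1)$. Thus $B$ maps into $W(\oh_F)$, and we obtain a map $R\to\oh_F$ with $(u,v)\mapsto(x,y)$. The claim follows from $p_1(\fa_h)R=p_2(\fa_h)R$.

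\emph{Step 3.} By Step 2 we may assume $\val(x)\leq\rho$. If $\val(x)\neq p^l/e$ for all $l\geq1$, the sum in \eqref{eq:roots} is at most $j+\rho e/(p^j(p-1))$ for every $j\geq0$. It is therefore at most $2\omega$.

Suppose now that $\val(x)=p^l/e$ with $l\geq1$, and put $r=\rho/p^l\geq1/e$. If $\val(w-x_l)\geq r$, then $\val(w^{p^l}-x)\geq\rho$, so we may replace $x$ by $w^{p^l}$ and $x_l$ by $w$. As the residue field of $F$ is infinite, we can choose $w$ with $\val(w)=1/e$ and $\val(w-\varpi')=\min(r,\val(x_l-\varpi'))$ for every root $\varpi'$ of $E^{(l)}$. Let $\varpi$ be a root nearest to $x_l$, and write $E^{(l)}(\varpi+X)=\sum c_jX^j$. Then
\[\val E^{(l)}(w)\leq\sum_{\varpi'}\min(r,\val(\varpi-\varpi'))=\min_j\,(\val(c_j)+jr).\]
For $j\geq1$, the element $c_j$ is a polynomial over $W$ in $\varpi$ of degree $<e$, with top term $\binom ej\varpi^{e-j}$. Its nonzero terms have distinct valuations, so $\val(c_j)\leq v_p\binom ej+1-j/e$. Let $n=v_p(e)$ and $a=\min(l,n)$, and take $j=p^a$, so that $v_p\binom ej=n-a$. The other terms of the sum in \eqref{eq:roots} add up to $l-1+1/(p-1)$. So the whole sum is at most
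\[\sigma=l+n-a+\frac1{p-1}+p^{a-l}\rho-\frac{p^a}e.\]
If $l\leq n$, then $\sigma\leq n+1+2/(p-1)\leq2\omega$, because $e\geq p^n$ gives $\omega\geq n+1/(p-1)$. If $l>n$, then $\sigma\leq l+2/(p-1)-1/e$. Here $e\geq p^{l-1}(p-1)$ gives $\omega\geq l\geq1$. Also $2/(p-1)-1/e\leq\omega$, since $\omega\geq2$ when $p=2$ and $e\geq2$. Again $\sigma\leq2\omega$.
\end{proof}

\begin{theorem}\label{thm:ext}
The ideal $\fa_h$ is the smallest $h$-admissible ideal. If $T$ has weights $\geq-h$, then \'etale realization gives an isomorphism $\Ext^1(\fa_h,D(T))\simeq H^1_f(K,T)$.
\end{theorem}

\begin{proof}
The first claim follows from Propositions~\ref{prop:a} and \ref{prop:bound}. The second then follows from Lemma~\ref{lem:ideals}(1) and (3).
\end{proof}

\begin{remark}\label{rem:algorithm}
Reducing $\ft^h\in\fa_h\ainf$ modulo $p$ shows that $u^m\in\fa_h+(p)$. Hence $\fa_h$ contains $(p^\nu,u^{m\nu})$, where $\nu=\lceil4h\omega\rceil$. Start with this ideal. For each polynomial generator $f$, adjoin the $\nabla_j(f)$ with $j\leq\deg f$, and the elements $f_i$ defined by $E^hf=\sum_{i<p}u^i\varphi(f_i)$. Repeating this, we reach $\fa_h$ after finitely many rounds.
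\end{remark}

\subsection{Chains of crystals}

\begin{definition}
A \emph{pair} $P=(M,\beta)$ consists of a free crystal $M$ and a horizontal map $\beta:M\to\Es$ whose image $I(P)$ has finite colength. A \emph{step} $P\to P_1=(M_1,\beta_1)$ is a horizontal identification $M_1[1/E]=\varphi^*M[1/E]$ under which $\beta_1=\varphi^*\beta$ and $E^hM_1\subseteq\varphi^*M$. The \emph{ideal of the step} is $\beta_1(M_1\cap\varphi^*M)$. A \emph{chain} is a finite sequence of consecutive steps. A \emph{cycle} is a nonempty chain that ends at its starting pair.
\end{definition}

The fiber product $P\times_\Es Q$ of two pairs is a pair with image $I(P)\cap I(Q)$. Since $\varphi$ is flat, the fiber product of two steps is a step, and its ideal is contained in the ideals of both.

\begin{lemma}\label{lem:cycle}
Given a cycle $P_0\to\dots\to P_f=P_0$, there are a crystalline lattice $T$ with weights $\geq-h$ and a class $c\in H^1_f(K,T)$ such that $I(c)=\bigcap_iI(P_i)$ and $J(c)$ is contained in the ideal of each step.
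\end{lemma}

\begin{proof}
Let $(M,\beta)=P_0\times_\Es\dots\times_\Es P_{f-1}$. The product of the steps is a step from this pair to itself. It makes $M$ a free $F$-crystal with $E^hM\subseteq\varphi^*M$, and $\beta$ a map of $F$-crystals. As $\beta$ has cokernel of finite length, its realization $L\to\ZZ_p$ is surjective. Take $T$ to be its kernel.
\end{proof}

For a pair $P=(M,\beta)$, let $\cX(P)$ be the set of all crystal structures on the module $M$ for which $\beta$ is horizontal. The difference of two such structures lies in the finite free $R$-module $\Hom_R(p_2^*M,p_1^*\ker\beta)$. We write $\ord$ for the $\fn$-adic order in this module. It makes $\cX(P)$ a complete ultrametric space.

Every pair has a canonical step $P\to S(P)$, where $S(P)$ has underlying crystal
\[\{y\in E^{-h}\varphi^*M:(\varphi^*\beta)(y)\in\Es\}.\]
This module is free, since $E^{-h}\Es/\Es$ has no $\fm$-torsion. The image of $S(P)$ is $(\varphi(I(P)):E^h)$, and its kernel is $E^{-h}\varphi^*\ker\beta$. The module does not depend on the crystal structure, so we obtain a map $S:\cX(P)\to\cX(S(P))$. The following is a form of Dwork's trick.

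\begin{lemma}\label{lem:contract}
We have $\ord(S\eps-S\eps')\geq\ord(\eps-\eps')+1$.
\end{lemma}

\begin{proof}
Both structures restrict to the identity on the diagonal. So if $\ord(\eps-\eps')\geq n$, the coefficients of $\eps-\eps'$ lie in $\fn^nR\cap R^+=\fn^nR^+$. By Proposition~\ref{prop:basis}(3), $\varphi(\fn^nR^+)\subseteq\fn^{n+1}R$. Hence $\varphi^*(\eps-\eps')$ maps all of $p_2^*(E^{-h}\varphi^*M)$ into $\fn^{n+1}p_1^*(E^{-h}\varphi^*\ker\beta)$.
\end{proof}

An arbitrary chain can also follow a small change in its initial crystal structure, with a bounded loss of precision.

\begin{lemma}\label{lem:perturb}
Consider a chain from $P$ to $P_1$, and let $\eps,\eps_1$ be their crystal structures. There are a ball $U\subseteq\cX(P)$ around $\eps$, a constant $C$, and a map $\Phi:U\to\cX(P_1)$ with $\Phi(\eps)=\eps_1$, such that:
\begin{enumerate}
\item $\ord(\Phi\eps'-\Phi\eps'')\geq\ord(\eps'-\eps'')-C$ for all $\eps',\eps''\in U$;
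\item for each $\eps'\in U$ there is a chain from $(P,\eps')$ to $(P_1,\Phi\eps')$ whose pairs have the same images, and whose steps have the same ideals, as in the given chain.
\end{enumerate}
\end{lemma}

\begin{proof}
By composition, it suffices to treat one step. Choose $r\geq1$ such that
\begin{equation}\label{eq:sandwich}
E^{r-h}\varphi^*M\subseteq M_1\subseteq E^{-h}\varphi^*M.
\end{equation}
Fix a basis of $M$, and regard crystal structures as matrices over $R$. Put $\Lambda=(\Es/E^r)[1/p]$ and $\overline R=(R/E^r)[1/p]$.

We first trivialize Frobenius pullbacks over $\Lambda$. By Hensel's lemma, $K$ lifts uniquely to a $K_0$-subalgebra of $\Lambda$, and $p_1,p_2:\Lambda\to\overline R$ agree on it. Consider the $\Es$-algebra map $B'\to\Lambda$ with $v\mapsto\pi$. By \eqref{eq:vanish} it kills $E^jb_j$ for $j\geq r$, so its image is a finite $\Es$-algebra. Its composite with $\varphi:B\to B'$ therefore extends to a continuous homomorphism $\eta:R\to\Lambda$, and for some constant $C_0$,
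\begin{equation}\label{eq:eta}
\eta(\fn^nR)\subseteq p^{n-C_0}(\Es/E^r)\qquad\text{for all }n.
\end{equation}
The bounded maps $\varphi$ and $p_2\eta$ from $R$ to $\overline R$ combine to a continuous map $R\,\widehat\otimes_{p_2,\Es,p_1}R\to\overline R$. Its composite with $p_{13}$ is $p_1\eta$. Indeed, these two maps agree on $\Es$, send $v$ to $\pi^p$, and send each $E_i$ to a unit, so they agree on the dense subring $B$. The cocycle identity for $\eps'\in\cX(P)$ thus gives
\begin{equation}\label{eq:trivial}
\varphi(\eps')\,p_2(\eta(\eps'))=p_1(\eta(\eps'))\qquad\text{over }\overline R.
\end{equation}

Let $H=\Hom_\Es(M,\ker\beta)$. We have $\eps'\eps^{-1}-1\in p_1^*H$. By \eqref{eq:eta}, if $\eps'$ lies in a small enough ball $U$, then $\eta(\eps'\eps^{-1})-1$ lies in $p\cdot(\varphi^*H/E^r)$. Lifting by a fixed $W$-linear section of $\varphi^*H\to\varphi^*H/E^r$, we obtain a lift $g'\in1+p\,\varphi^*H$ of $\eta(\eps'\eps^{-1})$. It is an automorphism of $\varphi^*M$ preserving $\varphi^*\beta$. Put
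\[\widetilde\eps{\,}'=p_1(g')^{-1}\varphi(\eps')\,p_2(g').\]
This is a crystal structure on $\varphi^*M$. By \eqref{eq:trivial}, it agrees with $\varphi(\eps)$ over $\overline R$, hence modulo $E^r$, because $R/E^r$ has no $p$-torsion. By \eqref{eq:sandwich}, $M_1$ is a subcrystal for $\widetilde\eps{\,}'$. Let $\Phi\eps'$ be the induced structure on $M_1$. Composing the given identification with $g'$ gives a step from $(P,\eps')$ to $(P_1,\Phi\eps')$, and its ideal is unchanged. For $\eps'=\eps$ we have $g'=1$.

It remains to prove (1). If $\ord(\eps'-\eps'')\geq n$, then $g'-g''\in p^{n-C_0}\varphi^*H$ by \eqref{eq:eta}. Changing the three factors of $\widetilde\eps{\,}'$ one at a time, we see that $\widetilde\eps{\,}'-\widetilde\eps{\,}''$ maps $p_2^*\varphi^*M$ into $\fn^{n-C_0}p_1^*\varphi^*\ker\beta$. By \eqref{eq:sandwich}, $E^r(\Phi\eps'-\Phi\eps'')$ has order at least $n-C_0$. Since $p,E$ is a regular sequence, we may take $C=C_0+r$.
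\end{proof}

\subsection{Construction of extensions}

\begin{lemma}\label{lem:start}
Let $I$ be a crystal ideal of finite colength. There is a chain $Q_0\to\dots\to Q_n$ with the following properties: $Q_0$ is a trivial crystal $\Es^{1+d}$ with its first projection; $I(Q_i)=\Es$ for $i<n$; $I(Q_n)=I$; and the ideal of the last step is contained in $I^\sharp$.
\end{lemma}

\begin{proof}
Let $X$ be a new variable with $\varphi(X)=X^p$, and write $b_j(X)\in\Es'[X]$ for $b_j$ with $v$ replaced by $X$. Put
\[B_i=\bigoplus_{j<p^i}\Es\,b_j(X),\qquad B_i'=\bigoplus_{j<p^i}\Es\,E^jb_j(X).\]
We claim that $B_i$ is a crystal in which the powers of $X$ are horizontal. Inside $(R\otimes_\Es\Es')[X]$, the module $\bigoplus_jR\,b_j(X)$ is a $\delta$-subring. It contains
\[\frac{X-v}{p_2(E)}=\frac E{p_2(E)}\Bigl(\frac{X-u}E-z\Bigr).\]
Hence it contains the polynomials obtained by applying $p_2$ to the coefficients of the $b_j(X)$. Comparing degrees gives $p_2^*B_i\subseteq p_1^*B_i$, and equality follows by symmetry. This proves the claim.

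By Proposition~\ref{prop:basis}(2), the rule $(1\otimes F_a)_{0\leq a<p}\mapsto\sum_aX^a\varphi(F_a)$ defines an isomorphism
\begin{equation}\label{eq:descend}
\varphi^*(B_{i-1}^{\oplus p})\simeq B_i'\subseteq B_i\qquad(i\geq1).
\end{equation}
It matches the horizontal monomials on the two sides, so it is horizontal. Every polynomial in $W[X]$ of degree $<p^i$ is the pullback of a $p$-tuple of polynomials in $W[X]$ of degree $<p^{i-1}$.

Choose generators $g_1,\dots,g_s\in W[u]$ of $E^hI$, an integer $n\geq1$ with $p^n>\deg g_l$ for all $l$, and an integer $a$ with $E^a\in E^hI$. Put
\[N_n=E^{-a}\Es\oplus(E^hB_n)^{\oplus s},\qquad N_i=\Es\oplus B_i^{\oplus sp^{n-i}}\quad(0\leq i<n).\]
By \eqref{eq:descend}, we have $\varphi^*N_{i-1}[1/E]=N_i[1/E]$ and $E^h\varphi^*N_{i-1}\subseteq N_i$. The horizontal element $x_n=(1,g_1(X),\dots,g_s(X))$ lies in $N_n$. Its coordinates are $E^a$ and the $E^{-h}\nabla_j(g_l)$, and these generate $I$ because $E^hI$ is a crystal ideal. By the previous paragraph, $x_n$ is the iterated pullback of horizontal elements $x_i\in N_i$ with first component $1$.

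Let $Q_i$ be $N_i^\vee$ with evaluation at $x_i$. These pairs form a chain with the required images, and a change of basis over $W$ puts $Q_0$ in the required form. The ideal of the last step is generated by the coordinates of $x_n$ in the free module
\[N_n+\varphi^*N_{n-1}=E^{-a}\Es\oplus\Bigl(\bigoplus_{j<p^n}\Es\,E^{\min(j,h)}b_j(X)\Bigr)^{\oplus s}.\]
These coordinates lie in $I^\sharp$.
\end{proof}

\begin{theorem}\label{thm:realize}
For every $h$-admissible ideal $I$, there are a crystalline lattice $T$ with weights $\geq-h$ and a class $c\in H^1_f(K,T)$ such that $I(c)=I$ and $J(c)\subseteq I^\sharp$.
\end{theorem}

\begin{proof}
Put $I_0=I$ and $I_{i+1}=(\varphi(I_i):E^h)$. By admissibility this sequence increases, so it stabilizes at an ideal $I_\infty$. Applying $S$ repeatedly to a pair with image $I$ gives a chain, with all images containing $I$, that reaches a pair with image $I_\infty$. We will use that, over a local ring, two surjections onto the same module from free modules of the same finite rank are isomorphic.

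\emph{Step 1: a stationary pair.} By Lemma~\ref{lem:start} and the above, there is a pair $P$ with image $I_\infty$. Forgetting the crystal structures, $S(P)$ is isomorphic to $P$. Through such an isomorphism, $S$ becomes a contraction of $\cX(P)$ by Lemma~\ref{lem:contract}. Its fixed point is a pair $P_\infty$ with image $I_\infty$ and $S(P_\infty)\simeq P_\infty$.

Take $Q_0\to\dots\to Q_n$ and $d$ from Lemma~\ref{lem:start}. Let $\mathcal L=D(\ZZ_p(-h))$, so that $E^{-h}\varphi^*\mathcal L=\mathcal L$. Put $P_0=P_\infty\oplus\mathcal L^{\oplus d}$, with the zero map on the second summand. Then $S(P_0)\simeq P_0$. So $S$ defines a contraction of $\cX(P_0)$ fixing the crystal structure $\eps_0$ of $P_0$.

\emph{Step 2: a chain through $I$.} The pairs $P_\infty\oplus((\varphi^i)^*\mathcal L)^{\oplus d}$, for $i\geq0$, are joined by steps. On the first summand we use $S(P_\infty)\simeq P_\infty$, and on the second the identity. Choose a generator of $\mathcal L$. By Proposition~\ref{prop:basis}(3), the crystal structures of these pairs converge to that of
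\[P_\infty\oplus\Es^d=P_\infty\times_\Es Q_0.\]
The pairs $P_\infty\times_\Es Q_i$ form a chain with images $I_\infty,\dots,I_\infty,I$, and the ideal of its last step is contained in $I^\sharp$. By Lemma~\ref{lem:perturb}, a chain with the same properties starts at $P_\infty\oplus((\varphi^i)^*\mathcal L)^{\oplus d}$ for large $i$. We continue it with canonical steps until the image is $I_\infty$ again.

We have obtained a chain from $P_0$ to a pair $P_1$ with the same rank and image. All its images contain $I$, one of them equals $I$, and one of its steps has ideal contained in $I^\sharp$.

\emph{Step 3: closing the chain.} Identify $P_1$ with $P_0$ as a module with a map to $\Es$. Lemma~\ref{lem:perturb} gives a ball $U\subseteq\cX(P_0)$ around $\eps_0$ and a map $\Phi:U\to\cX(P_0)$ that lowers $\ord$ by at most a constant $C$. Since $S\eps_0=\eps_0$, Lemma~\ref{lem:contract} shows that $S^i$ maps all of $\cX(P_0)$ into $U$ for large $i$. If also $i>C$, then $S^i\Phi$ is a contraction of $U$. Its fixed point gives a cycle with the three properties listed at the end of Step 2. We conclude by Lemma~\ref{lem:cycle}.
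\end{proof}

Together with Lemma~\ref{lem:ideals} and Theorem~\ref{thm:ext}, this proves Theorem~\ref{A}.

\section{Applications}\label{sec:applications}

\subsection{The optimal exponent}

\begin{corollary}\label{cor:exponent}
For $T$ with weights $\geq-h$, the cokernel of \eqref{eq:comp} is killed by $p^{\kappa(K,h)}$, and for some such $T$ it has an element of exactly this order. We have $\lfloor h\omega\rfloor\leq\kappa(K,h)\leq\lceil4h\omega\rceil$, and $\kappa(K,h)=0$ if and only if $eh<p-1$.
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:ideals}, $p^nc$ lies in the image of \eqref{eq:comp} if and only if $p^n\in I(c)$. So the first statement follows from Theorem~\ref{A}. The others follow from Propositions~\ref{prop:a}(3), (4) and \ref{prop:bound}.
\end{proof}

\begin{corollary}
Let $0\to T_1\to T_2\to T_3\to0$ be an exact sequence of crystalline lattices. Suppose that $T_1$ has weights $\geq a$ and $T_3$ has weights $\leq a+h$. Then $\fa_h$ kills the cokernel of $D(T_2)\to D(T_3)$. The functor $D$ preserves the exactness of all such sequences if and only if $eh<p-1$.
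\end{corollary}

\begin{proof}
Pull back the surjection $\Hom(T_3,T_2)\to\Hom(T_3,T_3)$ along $\ZZ_p\to\Hom(T_3,T_3)$. This gives an extension $L$ of $\ZZ_p$ by $\Hom(T_3,T_1)$, which has weights $\geq-h$. The composite
\[D(L)\to\Hom(D(T_3),D(T_2))\to\Hom(D(T_3),D(T_3))\]
is $y\mapsto\beta(y)\,\mathrm{id}$. So multiplication by any element of $\fa_h$ on $D(T_3)$ factors through $D(T_2)$. The last claim follows from Corollary~\ref{cor:exponent} and the left exactness of $D$ \cite[Proposition 3.4]{CGM}.
\end{proof}

\subsection{Unramified and cyclotomic fields}

Assume that $e\mid p-1$ or that $K=K_0(\zeta_{p^n})$ with $n\geq1$. In the first case, put $n=1$ and let $\Gamma\subseteq\ZZ_p^\times$ be the preimage of $(\mathbb F_p^\times)^e$. In the second, let $\Gamma=1+p^n\ZZ_p$. The image of $\Gamma$ modulo $p^i$ has order $d_i=\max(1,p^{i-1}(p-1)/e)$. The sum in Theorem~\ref{B}(3) is therefore
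\[\alpha=\sum_{i\geq1}\lfloor h/d_i\rfloor.\]
For $\lambda=\sum\lambda_\gamma[\gamma]\in\ZZ_p[\Gamma]$ and a Laurent polynomial $G$, put $\lambda(G)=\sum\lambda_\gamma G(\gamma)$. The next lemma is the computation of Bhargava's factorials \cite{Bha} for the set $\Gamma$.

\begin{lemma}\label{lem:factorial}
As $\lambda$ ranges over the elements of $\ZZ_p[\Gamma]$ killing $X^{-1},\dots,X^{-h}$, the values $\lambda(1)$ form the ideal $p^\alpha\ZZ_p$.
\end{lemma}

\begin{proof}
After multiplying $\lambda_\gamma$ by $\gamma^{-h}$, we must find the values $\lambda(X^h)$ for $\lambda$ killing all polynomials of degree $<h$. Let $a_0<a_1<\cdots$ be the positive integers in $\Gamma$. Any $d_i$ consecutive terms represent $\Gamma$ modulo $p^i$. So $G_l=\prod_{j<l}(X-a_j)$ has valuation at least $\sum_i\lfloor l/d_i\rfloor$ on $\Gamma$, with equality at $a_l$. Hence $\lambda(X^h)=\lambda(G_h)\in p^\alpha\ZZ_p$. Conversely, the matrix $(G_l(a_j)/G_l(a_l))_{0\leq l,j\leq h}$ is integral and unitriangular. So some $\lambda$ kills $G_0,\dots,G_{h-1}$ and has $\lambda(G_h)=G_h(a_h)$.
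\end{proof}

\begin{theorem}\label{thm:closed}
For these fields, $\kappa(K,h)=\alpha$. The bound is attained by a lattice of rank $h$ with weights $-1,\dots,-h$.
\end{theorem}

\begin{proof}
\emph{Upper bound.} Let $c$ be the class of \eqref{eq:tau}, where $T$ has weights $\geq-h$. We show that $p^\alpha\in I(c)$. This can be checked after a finite unramified extension of $K$. So in the case $e\mid p-1$ we may assume $K=K_0((-p)^{1/e})\subseteq K_0(\zeta_p)$. In both cases, we then have $\Gamma=\chi(G_K)$.

Let $A=W[[q-1]]$ with $\varphi(q)=q^p$, and let $\xi$ be the $p^n$-th cyclotomic polynomial in $q$. Then $(A,(\xi))$ is a prism over $\oh_K$, and $\Gamma$ acts on it by $q\mapsto q^\gamma$. The map of prisms $A\to\ainf$ with $q\mapsto[\underline\zeta^{1/p^n}]$ is faithfully flat, and it identifies $q^{p^{n-1}}-1$ with $\ft$. Let $N$ be the value of $D(L)$ on $A$. Since $\beta(N)\ainf=I(c)\ainf$ contains $\ft^h$, there is $y\in\ft^{-h}N$ with $\beta(y)=1$.

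The quotient $(A/\ft,(p))$ is a $p$-torsion-free prism on which $\Gamma$ acts trivially. By the crystal property, $\Gamma$ acts trivially on $N/\ft N$. As $\gamma(\ft)\equiv\gamma\cdot\ft\pmod{\ft^2}$, it acts on $\ft^{-j}N/\ft^{1-j}N$ by the character $\gamma^{-j}$. These characters are distinct, so $(\ft^{-h}N/N)[1/p]$ is the direct sum of the eigenspaces for $j=1,\dots,h$. Choose $\lambda$ as in Lemma~\ref{lem:factorial} with $\lambda(1)=p^\alpha$. It kills the $p$-torsion-free module $\ft^{-h}N/N$. Thus $\lambda y\in N$ and $\beta(\lambda y)=p^\alpha$. By faithful flatness, $p^\alpha\in I(c)$.

\emph{Lower bound.} There is an unramified twist $\psi$ of $\chi$ with image $\Gamma$. In the cyclotomic case, take $\chi$ itself. If $e\mid p-1$, then $-p$ is a unit times $\pi^e$, so $\chi\bmod p$ is an unramified twist of the $e$-th power of the Kummer character of $\pi$. We remove this twist by its Teichm\"uller lift.

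Let $L$ be the image of
\[\ZZ_p[\Gamma]\longrightarrow\bigoplus_{j=0}^h\ZZ_p(\psi^{-j}),\qquad\lambda\longmapsto(\lambda(X^{-j}))_j.\]
The first projection makes $L$ a crystalline extension of $\ZZ_p$ by a lattice $T$ with weights $-1,\dots,-h$. The Frobenius $\varphi$ preserves $M=D(L)$ and maps $D(T)$ into $E\,D(T)$. Suppose that $y\in M$ has $\beta(y)=p^b$. Then $\varphi(y)-y\in D(T)$, so $\varphi^i(y)$ converges to a $\varphi$-fixed element $y_\infty$ with $\beta(y_\infty)=p^b$. The element $\eps(p_2^*y_\infty)-p_1^*y_\infty$ of $R^+p_1^*M$ is fixed by $\varphi$, so it vanishes by Proposition~\ref{prop:basis}(3). Thus $y_\infty$ defines a map of $F$-crystals $\Es\to M$, hence a $G_K$-invariant vector of $L$ above $p^b$. This vector is $(p^b,0,\dots,0)$, and Lemma~\ref{lem:factorial} gives $b\geq\alpha$.
\end{proof}

\subsection{Dependence on the field}

\begin{example}\label{ex:wild}
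Let $p\geq5$, $k=\mathbb F_p$, $e=2p$ and $h=1$.

First take $E=u^{2p}+pu+p$. By Proposition~\ref{prop:a}(3) and Weierstrass preparation, $\fa_1$ is a proper ideal containing a monic quadratic polynomial $f$. Write $Ef=\sum_{i<p}u^i\varphi(f_i)$. Since $Ef\in\varphi(\fa_1)$, all $f_i$ lie in $\fa_1$. As $f_3=p$, we get $\kappa(K,1)=1$.

Now take $E=u^{2p}+p$ and $I=(u^2+p,u^3)$. Since $E=\varphi(u^2+p)$, we have $EI\subseteq\varphi(I)$. Modulo $IR$ we have $v=u+Ez\equiv u-u^2z$, so $v^2\equiv u^2$ and $v^3\equiv0$. Thus $I$ is $1$-admissible. As $p\notin I$, we get $\kappa(K,1)\geq2$.
\end{example}

\appendix
\section{The optimal exponent for $F$-gauges}\label{appendix}

In this appendix $k$ is finite.

\subsection{The Nygaard filtration}

Let $c$ be the class of \eqref{eq:tau}, where $T$ has weights $\geq-h$. Put $M=D(L)$ and $F^i=\varphi^*M\cap E^iM$, so that $J(c)=\beta(F^0)$ and $F^h=E^hM$. Differential operators were used to control this filtration by Liu \cite{Liu}, Gao--Liu \cite{GaoLiu} and Pham \cite{Ph}. Our estimates follow the same idea, with the operators $\nabla_j$.

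\begin{proposition}\label{prop:nygaard}
\begin{enumerate}
\item We have $I(c)^\sharp\subseteq J(c)$.
\item If $p^n\in I(c)$, then $h!\,p^{n+h\lceil\fd\rceil}\in J(c)$.
\item For a crystal ideal $I$, the image of $I^\sharp$ in $\oh_K$ is $h!\,E'(\pi)^h$ times the image of $I$.
\end{enumerate}
\end{proposition}

\begin{proof}
The closure of $B'$ in $R$ is a subring containing $\varphi(R)$ and $p_2(\Es)$. By Proposition~\ref{prop:basis}(2), the $j$-th coordinate of any of its elements is divisible by $E^j$. Hence $\nabla_j(\varphi^*M)\subseteq E^j\varphi^*M$. Since $E^iM$ is a crystal,
\begin{equation}\label{eq:transversal}
\nabla_j(F^i)\subseteq E^j\varphi^*M\cap E^iM.
\end{equation}
In particular $E^{-\min(j,h)}\nabla_j(E^hM)\subseteq F^0$. Applying $\beta$ gives (1).

For $f\in\Es$ and $i\geq0$, we have $p_2(E^if)\equiv E^if\cdot(1+E'z)^i\pmod{E^{i+1}}$. By Proposition~\ref{prop:basis}(3), up to a unit of $\ZZ_p$,
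\begin{equation}\label{eq:derivative}
E^{-i}\nabla_j(E^if)\equiv j!\binom ij(E')^jf\pmod E.
\end{equation}
So only the terms with $j=h$ in \eqref{eq:sharp} survive modulo $E$, and (3) follows.

For (2), suppose that $aE^i\in\beta(F^i)$ with $a\in\ZZ_p$ and $i\geq1$. By \eqref{eq:transversal}, the ideal $\beta(F^{i-1})$ contains $aE^{-1}\nabla_1(E^i)$, and it also contains $aE^i$. By \eqref{eq:derivative}, it contains $aiE^{i-1}\cdot(E',E)$, hence $aip^{\lceil\fd\rceil}E^{i-1}$. Now start from $p^nE^h\in\beta(F^h)$ and descend to $i=0$.
\end{proof}

\subsection{Consequences for syntomic cohomology}

We use the following description, which is assembled in \cite[Remark A.4, Lemmas A.6 and A.7, proof of Corollary A.9]{CGM} from work of Bhatt--Lurie, Pham, Pentland and Min. The map \eqref{eq:syn} is injective, and its image consists of the classes for which $\beta(F^i)=\Es\cap E^i\Es$ for all $i\in\ZZ$. This condition is equivalent to $J(c)=\Es$: if $y\in F^0$ and $\beta(y)=1$, then $E^{\max(i,0)}y\in F^i$. By Lemma~\ref{lem:ideals}(2), $p^nc$ lies in the image if and only if $p^n\in J(c)$.

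\begin{theorem}\label{thm:gauge}
For every $T$ with weights $\geq-h$ and every $c\in H^1_f(K,T)$, we have $\fa_h^\sharp\subseteq J(c)$, with equality for some $T$ and $c$. All assertions of Theorem~\ref{C} hold.
\end{theorem}

\begin{proof}
The inclusion follows from $\fa_h\subseteq I(c)$ and Proposition~\ref{prop:nygaard}(1). Theorem~\ref{thm:realize}, applied to $\fa_h$, gives a class with equality. This identifies the optimal exponent with $\kappa^\syn(K,h)$. Applying Proposition~\ref{prop:nygaard}(2) to that class gives the upper bound. The lower bound follows from Propositions~\ref{prop:nygaard}(3) and \ref{prop:a}(3). Both bounds vanish if $h=0$, or if $e=1$ and $h\leq p-2$. In all other cases the lower bound is positive.

Finally let $K=K_0(\zeta_{p^n})$, so that $\alpha=nh+v_p(h!)$. Since $\fa_h^\sharp\subseteq\fa_h$, we have $\kappa^\syn(K,h)\geq\alpha$. For the converse, keep the notation of the upper bound in the proof of Theorem~\ref{thm:closed}. Since $\xi^hN\subseteq\varphi^*N$ and $\varphi(\ft)=\xi\ft$, we have $y\in\varphi(\ft)^{-h}\varphi^*N$. The group $\Gamma=1+p^n\ZZ_p$ acts trivially on $N/\ft N$ and on $A/\varphi(\ft)=A/(q^{p^n}-1)$, hence on $\varphi^*N/\varphi(\ft)$. The argument given there, with $\varphi(\ft)$ in place of $\ft$, shows that $\lambda y\in\varphi^*N$. Thus $p^\alpha\in\beta(N\cap\varphi^*N)$. By flatness, this ideal and $J(c)$ have the same extension to $\ainf$, so $p^\alpha\in J(c)$.
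\end{proof}

\end{document}
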